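\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RA}{\R_{\cA\upharpoonright}}

\begin{document}

\title{On denominators and local definability of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones, Kirby, Le Gal and Servi showed that Wilkie's description of locally definable holomorphic functions fails at non-generic points: monomial division, deramification and blowing-down each produce new germs. We give short proofs of their three theorems, all based on the ring generated by the derivatives of a germ at its base point. The first two follow by looking at the primes in the denominators of the derivatives of $(e^z-1)/z$ and $\cosh\sqrt z$. For the third, a finite-dimensional count of parameters suffices.
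\end{abstract}

\maketitle

\section{Introduction}

Questions of definability for analytic functions are usually settled by means of functional transcendence. There is also a much older way of showing that a function cannot be built from given ones, which is to inspect the denominators of its Taylor coefficients. Eisenstein \cite{Eis} used it to recognize transcendental series (see \cite{Rond} for a recent survey). Hurwitz \cite{Hur} studied the series whose derivatives at $0$ are all integers, a class which is stable under substitution and, when the linear coefficient is a unit, under inversion (see also \cite[Part VIII, Chapter 3]{PS}).

We apply these ideas to the holomorphic functions locally definable from a collection $\cA$. Wilkie \cite{Wil} proved that, near a generic point, such a function arises from $\cA$ and polynomials by composition, differentiation, Schwarz reflection and extraction of implicit functions, and he conjectured that this holds near every point. Jones, Kirby, Le Gal and Servi \cite{JKLS} refuted the conjecture. They proved that adding monomial division, then deramification, then blow-downs enlarges the class at each step (Theorems A, B and C in Section \ref{sec:def}). Their proof of Theorem A reduces to nonsingular systems of exponential equations and applies Ax's theorem \cite{Ax}. Their proofs of Theorems B and C rest on strongly transcendental functions, adapted from \cite{LG}, whose existence is deduced from a Sard--Smale theorem for Fr\'echet manifolds. Our purpose is to prove the three theorems without any of these tools.

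\medskip

Here is an outline of the arguments.

For Theorem A, the point is that Wilkie's operations preserve the property that all the derivatives of a germ at its base point lie in one finitely generated ring. This is a variant of Hurwitz's observation. The exponential has the property everywhere, whereas the derivatives of $(e^z-1)/z$ at $0$ are $1,\frac12,\frac13,\ldots$

For Theorem B, we note that monomial division can only bring primes $p\le k+N$, with $N$ fixed, into the denominator of a derivative of order $k$. But the $k$th derivative of $\cosh\sqrt z$ at $0$ is $k!/(2k)!$. This gives an explicit example, where \cite{JKLS} gives a generic one. The constant $N$ is an arithmetic counterpart of the bounded shift of orders used in \cite[Section 5]{JKLS}.

For Theorem C we keep the geometric idea of \cite[Section 6]{JKLS}, which is to pass to a nearby point in a direction that a given finite construction does not see. As there, the example is generic. We obtain it from the ring of derivatives by counting parameters in a space of polynomials. This is a transversality argument in the spirit of \cite{LG,JKLS}, but it needs only the easy case of Sard's theorem (compare \cite{BM}).

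\medskip

Section \ref{sec:def} contains the definitions and statements, and Section \ref{sec:rings} describes the effect of the operations on derivatives. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. No result of \cite{JKLS} is used.

\section{Definitions and main results}\label{sec:def}

We recall the setting of \cite{Wil,JKLS}. Let $\cA$ be a collection of holomorphic functions on open subsets of the spaces $\C^n$. Call a box \emph{admissible} for a function if it is open, has corners in $\Q(i)^n$ and is relatively compact in the domain. Identifying $\C$ with $\R^2$, let $\RA$ be the real ordered field expanded by the restrictions of the members of $\cA$ to their admissible boxes. A holomorphic function is \textbf{locally $\emptyset$-definable} in $\RA$ if its restrictions to admissible boxes are definable without parameters.

We write $F_a$ for the germ of $F$ at $a$, and $z=(z',z_n)$ for points of $\C^n$.

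\begin{defn}\label{def:op}
The \textbf{elementary operators} produce a germ $F$ in one of the following ways.
\begin{enumerate}
\item \textbf{Polynomials}: $F$ is the germ of a complex polynomial at any point.
\item \textbf{Schwarz reflection}: from a germ $G$ at $a$, form $F(z)=\overline{G(\overline z)}$ at $\overline a$.
\item \textbf{Composition}: from a germ $G$ at $a$ and germs $H_1,\dots,H_n$ at $b$ with $H_j(b)=a_j$, form $F=G(H_1,\dots,H_n)$ at $b$.
\item \textbf{Partial derivatives}: from $G$, form $F=\partial_jG$.
\item \textbf{Implicit functions}: from $G$ at $a$ with $G(a)=0\ne\partial_nG(a)$, form the germ $F$ at $a'$ with $F(a')=a_n$ and $G(z',F(z'))=0$.
\item \textbf{Monomial division}: from $G$ at $a$ of the form $G=(z_n-a_n)F$, form $F$.
\item \textbf{Deramification}: from $G$ at $a$ of the form $G(z)=F(z',a_n+(z_n-a_n)^m)$, where $m\ge1$, form $F$.
\end{enumerate}
\end{defn}

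A \emph{sheaf} is a collection of holomorphic functions closed under restriction and gluing. Let $\cB$, $\cC$ and $\cD$ be the smallest sheaves containing $\cA$ whose germs are stable under (1)--(5), (1)--(6) and (1)--(7), respectively. Let $\cE$ be defined like $\cD$, with the further requirement of stability under blow-downs: a function belongs to $\cE$ if its pull-back under the blow-up of a smooth centre, locally defined by equations in $\cE$, does. Allowing only coefficients in $\Q(i)$ in (1) gives the subsheaves $\cB^\emptyset,\cC^\emptyset,\cD^\emptyset,\cE^\emptyset$. A subscript $0$ denotes the set of germs at the origin.

The only blow-up we need is the blow-up $\pi$ of $0\in\C^2$, given in the usual charts by
\[
\pi_\lambda(z_1,z_2)=(z_1,(\lambda+z_2)z_1)\quad(\lambda\in\C),\qquad \pi_\infty(z_1,z_2)=(z_1z_2,z_2).
\]
As in \cite{JKLS}, $\{f\circ\pi\}$ stands for the collection of all the $f\circ\pi_\lambda$, $\lambda\in\C\cup\{\infty\}$.

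\medskip

Wilkie's conjecture asserts that every locally $\emptyset$-definable holomorphic function is in $\cB^\emptyset$. The following are the three theorems of \cite{JKLS}, with the function in Theorem B made explicit.

\begin{thmA}[Monomial division]
Let $\cA=\{\exp\}$. The entire function $f(z)=(e^z-1)/z$ is locally $\emptyset$-definable in $\RA$, and $f_0\in\cC_0^\emptyset\setminus\cB_0$.
\end{thmA}

\begin{thmB}[Deramification]
Let $g=\cosh$ and $\cA=\{g\}$. The entire function $f(z)=g(\sqrt z)$ is locally $\emptyset$-definable in $\RA$, and $f_0\in\cD_0^\emptyset\setminus\cC_0$.
\end{thmB}

\begin{thmC}[Blow-down]
There is an entire function $f$ on $\C^2$ such that, for $\cA=\{f\circ\pi\}$, the function $f$ is locally $\emptyset$-definable in $\RA$ and $f_0\in\cE_0^\emptyset\setminus\cD_0$.
\end{thmC}

Thus, in each case, no restriction of $f$ to a neighbourhood of $0$ is obtainable from $\cA$ by the preceding operations, even with complex coefficients. All the inclusions in $\cB\subseteq\cC\subseteq\cD\subseteq\cE$ and in $\cB^\emptyset\subseteq\cC^\emptyset\subseteq\cD^\emptyset\subseteq\cE^\emptyset$ can therefore be strict.

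\medskip

We end the section by describing the germs of $\cB$, $\cC$ and $\cD$. A \textbf{construction} of a germ $F$ from some given germs is a finite sequence ending with $F$, in which each term is either given or produced from earlier terms by an elementary operator. We speak of a $\cB$-, $\cC$- or $\cD$-construction when only (1)--(5), (1)--(6) or (1)--(7) are used. The next lemma makes explicit a remark in \cite[Section 2]{JKLS}.

\begin{lem}\label{lem:constr}
A germ belongs to $\cB$ if and only if it has a $\cB$-construction from germs of functions in $\cA$. The same holds for $\cC$ and $\cD$.
\end{lem}

\begin{proof}
The germs with a construction lie in the sheaf in question and are stable under its operators. So it suffices to see that they are the germs of a sheaf, that is, that a construction of $F_a$ yields one of $F_b$ for all $b$ near $a$. We use induction on its length, the case of a germ from $\cA$ being clear. If the last step is one of (1)--(5), the same step applies to nearby germs. So does a step (6) or (7), when $b_n=a_n$. When $b_n\ne a_n$, we have near $b$
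\[
F(z)=G(z)\,u(z)\qquad\text{or}\qquad F(z)=G(z',a_n+v(z)),
\]
where $u$ and $v$ are implicit functions of the polynomials $(z_n-a_n)u-1$ and $v^m-(z_n-a_n)$. Only germs of $G$ at points near $a$ occur here, so the inductive hypothesis applies.
\end{proof}

\section{Rings of derivatives}\label{sec:rings}

By the \emph{derivatives} of a germ $F$ at $a$ we mean the numbers $\partial^\alpha F(a)$, including $F(a)$. The \emph{order} of $\partial^\alpha F(a)$ is $|\alpha|$. Rings contain $1$, and a ring is \emph{finitely generated} if it is so as a $\mathbb Z$-algebra.

\begin{prop}\label{prop:ring}
Suppose that $F$ has a construction from the germs $G_1,\dots,G_r$. Let $S\subseteq\C$ be the ring generated by the derivatives of the $G_i$ and their complex conjugates. Then there are a ring $R=S[c_1,\dots,c_\ell]\subseteq\C$ and an integer $N\ge0$ such that, for all $k$, the derivatives of $F$ of order $k$ lie in
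\begin{enumerate}
\item[(a)] $R$, for a $\cB$-construction;
\item[(b)] $R[1/(k+N)!]$, for a $\cC$-construction;
\item[(c)] $R[\Q]$, for a $\cD$-construction.
\end{enumerate}
\end{prop}

\begin{proof}
To form $R$, adjoin to $S$ the nonzero derivatives of the polynomial germs introduced by steps (1), the numbers $a_n$ and $1/\partial_nG(a)$ for each step (5), and the conjugates of all these. They are finite in number. We show by induction on $s\ge1$ that the conclusion holds for the $s$th term of the construction, with $N=s$.

This is clear for the $G_i$ and for (1). It is preserved by (2), since the rings in (a)--(c) are stable under conjugation. For (3), the chain rule expresses a derivative of order $k$ of the composite as a polynomial, with integer coefficients, in derivatives of order at most $k$ of $G,H_1,\dots,H_n$. Step (4) raises the order by one, and $N$ increases by at least one at each step.

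For (5), we have $F(a')=a_n\in R$ and
\[
\partial_jF(z')=-\frac{\partial_jG}{\partial_nG}(z',F(z')).
\]
Differentiating repeatedly shows that a derivative of $F$ of order $k\ge1$ is a polynomial, with integer coefficients, in $1/\partial_nG(a)$ and the derivatives of $G$ of order at most $k$. This completes case (a).

For (6) and (7), comparing Taylor coefficients gives, respectively,
\[
\partial^\alpha F(a)=\frac{1}{\alpha_n+1}\,\partial^{(\alpha',\alpha_n+1)}G(a)
\qquad\text{and}\qquad
\partial^\alpha F(a)=\frac{\alpha_n!}{(m\alpha_n)!}\,\partial^{(\alpha',m\alpha_n)}G(a).
\]
If $|\alpha|=k$, the first formula uses a derivative of order $k+1$ and a denominator at most $k+1$, which completes case (b). Both formulas have rational coefficients, which completes case (c).
\end{proof}

For Theorems A and B we combine this with a standard fact.

\begin{lem}\label{lem:primes}
If $R\subseteq\C$ is a finitely generated ring, then $1/p\notin R[1/(p-1)!]$ for all sufficiently large primes $p$.
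\end{lem}

\begin{proof}
By the Nullstellensatz, the quotient of the finitely generated $\Q$-algebra $R[\Q]$ by a maximal ideal is a number field. Let $\sigma$ be the quotient map, which fixes $\Q$. Choose an integer $d\ge1$ such that $d\sigma(x)$ is an algebraic integer for each of the finitely many generators $x$ of $R$. If $1/p\in R[1/(p-1)!]$, then applying $\sigma$ shows that $(d\,(p-1)!)^t/p$ is an algebraic integer for some $t$. Being rational, it is an integer, so $p$ divides $d$.
\end{proof}

\section{Monomial division}\label{sec:A}

\begin{proof}[Proof of Theorem A]
The graph of $f$ is given by the condition that either $z\ne0$ and $zw=e^z-1$, or $z=0$ and $w=1$. Hence $f$ is locally $\emptyset$-definable. Dividing $e^z-1$ by $z$ shows that $f_0\in\cC_0^\emptyset$.

Suppose that $f_0\in\cB_0$. By Lemma \ref{lem:constr}, it has a $\cB$-construction from finitely many germs $\exp_{a_i}$. Every derivative of $\exp_{a_i}$ equals $e^{a_i}$, so by Proposition \ref{prop:ring}(a) all the derivatives of $f_0$ lie in a finitely generated ring $R$. Since $f(z)=\sum_k z^k/(k+1)!$, we get
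\[
\frac1p=f^{(p-1)}(0)\in R
\]
for every prime $p$. This contradicts Lemma \ref{lem:primes}.
\end{proof}

\section{Deramification}\label{sec:B}

\begin{proof}[Proof of Theorem B]
We have $w=f(z)$ if and only if $z=u^2$ and $w=\cosh u$ for some $u$. As $u$ is bounded when $z$ is, $f$ is locally $\emptyset$-definable. Since $g(z)=f(z^2)$, we have $f_0\in\cD_0^\emptyset$.

Suppose that $f_0\in\cC_0$. The only derivatives of the germ $g_a$ are $\cosh a$ and $\sinh a$. So Lemma \ref{lem:constr} and Proposition \ref{prop:ring}(b) give a finitely generated ring $R$ and an integer $N\ge0$ such that, for all $k\ge1$,
\[
f^{(k)}(0)=\frac{k!}{(2k)!}=\frac1{(k+1)(k+2)\cdots(2k)}\in R\left[\frac1{(k+N)!}\right].
\]
Let $p>2N+1$ be prime and take $k=(p+1)/2$. Then $k+N<p\le2k$. Hence $1/p$ is an integer multiple of $f^{(k)}(0)$, and so it lies in $R[1/(p-1)!]$. For large $p$ this contradicts Lemma \ref{lem:primes}.
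\end{proof}

\begin{rem}
The same proof works with $\cA=\{\exp\}$, since $\cosh z=(e^z+e^{-z})/2$. The exponential alone therefore gives $\cB\subsetneq\cC\subsetneq\cD$.
\end{rem}

\section{Blow-downs}\label{sec:C}

We first find a function none of whose germs can be constructed from the others. Let $\cO(\C^2)$ be the space of entire functions on $\C^2$, with the topology of uniform convergence on compact sets. It is completely metrizable, so Baire's theorem applies. Write $j^kf(b)=(\partial^\alpha f(b))_{|\alpha|\le k}$. We shall use the easy case of Sard's theorem: the image of a smooth map from a (second countable) manifold of dimension less than $q$ to $\R^q$ has measure zero.

\begin{prop}\label{prop:gen}
There is an $f\in\cO(\C^2)$ such that no germ $f_{b_0}$ has a $\cD$-construction from germs $f_{b_1},\dots,f_{b_r}$ at points different from $b_0$.
\end{prop}

\begin{proof}
Suppose that some $f\in\cO(\C^2)$ admits such a construction, and let $c=(c_1,\dots,c_\ell)$ be given by Proposition \ref{prop:ring}(c). Put $b=(b_0,\dots,b_r)$ and $M=2(r+1)+\ell$. Then $(b,c)$ lies in the open set
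\[
T=\{(b,c)\in\C^M:\ b_i\ne b_0\text{ for }i=1,\dots,r\}.
\]
By that proposition, there are an integer $k$ and a polynomial map $\Phi$ with rational coefficients such that
\begin{equation}\label{eq:rel}
j^Mf(b_0)=\Phi\bigl(c,\ j^kf(b_1),\dots,j^kf(b_r),\ \overline{j^kf(b_1)},\dots,\overline{j^kf(b_r)}\bigr).
\end{equation}
This is a system of $\mu=\binom{M+2}{2}>M$ complex equations.

There are only countably many choices of $(r,\ell,k,\Phi)$. Fix one, and let $Z$ be the set of $f\in\cO(\C^2)$ which satisfy \eqref{eq:rel} for some $(b,c)\in T$. Both sides of \eqref{eq:rel} are continuous in $(f,b,c)$ and $T$ is a countable union of compact sets, so $Z$ is a countable union of closed sets. By Baire's theorem, it suffices to show that $Z$ has empty interior.

Fix $h\in\cO(\C^2)$, and let $V$ be the space of polynomials on $\C^2$ of degree at most $M+r(k+1)$. For $P\in V$, let $\Psi(P,b,c)$ be the left side of \eqref{eq:rel} minus the right side, evaluated at $f=h+P$. We claim that the smooth map $\Psi:V\times T\to\C^\mu$ is a submersion. Given $(P,b,c)$, choose affine functions $\theta_i$ with $\theta_i(b_i)=0\ne\theta_i(b_0)$, and put $Q=(\theta_1\cdots\theta_r)^{k+1}$. For every polynomial $A$ of degree at most $M$, we have $QA\in V$ and $j^k(QA)(b_i)=0$ for $i\ge1$, so
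\[
\Psi(P+QA,b,c)=\Psi(P,b,c)+j^M(QA)(b_0).
\]
Since $Q(b_0)\ne0$, the linear map $A\mapsto j^M(QA)(b_0)$ is injective. Its source and target both have dimension $\mu$, so it is onto, which proves the claim.

Hence $\Psi^{-1}(0)$ is empty or a manifold of real dimension $\dim_\R V+2M-2\mu<\dim_\R V$. Its projection to $V$, which is the set $\{P\in V:h+P\in Z\}$, therefore has measure zero. So $h+P\notin Z$ for some arbitrarily small $P\in V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $f$ be as in Proposition \ref{prop:gen}. It is the blow-down of $f\circ\pi$, so $f_0\in\cE_0^\emptyset$. Moreover, $w=f(x,y)$ if and only if there is a $t$ with $|t|\le1$ such that
\[
\bigl(y=tx\text{ and }w=(f\circ\pi_0)(x,t)\bigr)\quad\text{or}\quad\bigl(x=ty\text{ and }w=(f\circ\pi_\infty)(t,y)\bigr).
\]
Hence $f$ is locally $\emptyset$-definable.

Suppose that $f_0\in\cD_0$. By Lemma \ref{lem:constr}, it has a $\cD$-construction from finitely many germs $(f\circ\pi_{\lambda_i})_{a_i}$. The point $\pi_\lambda(z)$ lies on the line through the origin
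\[
L_\lambda(z)=[1:\lambda+z_2]\quad(\lambda\in\C),\qquad L_\infty(z)=[z_1:1].
\]
Choose a line $L$ through the origin which differs from all the $L_{\lambda_i}(a_i)$. The sets $W_\lambda=\{z:L_\lambda(z)\ne L\}$ are open, $a_i\in W_{\lambda_i}$, and $\pi_\lambda(W_\lambda)$ does not meet $L\setminus\{0\}$.

Let $\cA'$ consist of the restrictions of the $f\circ\pi_\lambda$ to the $W_\lambda$, and let $\cD'$ be the sheaf obtained from $\cA'$ as $\cD$ is from $\cA$. Then $f_0\in\cD'_0$. Since $\cD'$ is a sheaf, it also contains $f_{b_0}$ for some $b_0\in L\setminus\{0\}$. By Lemma \ref{lem:constr}, $f_{b_0}$ has a $\cD$-construction from germs of functions in $\cA'$. Each of these is the composite of a polynomial map $\pi_\lambda$ with the germ of $f$ at a point of $\pi_\lambda(W_\lambda)$, and this point is not $b_0$. This contradicts the choice of $f$.
\end{proof}

\end{document}
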